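\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathfrak F}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbV}{\mathbb V}
\newcommand{\cC}{\mathcal C}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sD}{\mathscr D}
\newcommand{\sG}{\mathscr G}
\newcommand{\sN}{\mathscr N}
\newcommand{\sW}{\mathscr W}
\newcommand{\LE}{\mathsf{LE}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}

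\title[The component graph of the uniform spanning forest]{The component graph of the uniform spanning forest: a short proof of the transitions in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hutchcroft and Peres determined which finite hypergraphs are ubiquitous in the component hypergraph of the uniform spanning forest of a transitive graph of polynomial growth. They deduced that, above dimension four, the connectivity of the forest changes with every increase in the dimension. We give a short proof of their theorem in its full generality. The only probabilistic inputs are Wilson's algorithm and Gaussian heat kernel bounds. No indistinguishability theorem or Harnack inequality is needed, and one argument covers all dimensions.
\end{abstract}

\maketitle

\section{Introduction}

The \textbf{uniform spanning forest} (USF) of $\Z^d$ is the weak limit of the uniform spanning trees of growing boxes. Pemantle \cite{Pem} showed that it is almost surely (a.s.) connected when $d\leq4$, and has infinitely many trees when $d\geq5$. Benjamini, Lyons, Peres, and Schramm \cite{BLPS} extended the theory to general graphs. We work on a connected transitive graph $\bbG$ that is \textbf{$d$-dimensional}, meaning that its balls of radius $n$ have volume comparable to $n^d$. The dimension is then an integer \cite{Trof}, and free and wired boundary conditions give the same forest $\F$ \cite{BLPS}.

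The way in which the trees of $\F$ touch one another is recorded by the \textbf{component graph} $\cC_r(\F)$. Its vertices are the trees, and two trees are adjacent if their distance in $\bbG$ is at most $r$. Benjamini, Kesten, Peres, and Schramm \cite{BKPS} found that for $\Z^d$ the diameter of $\cC_1(\F)$ is $\lceil(d-4)/4\rceil$, so that it changes once in every four dimensions. Hutchcroft and Peres \cite{HP} then found finer properties that change in every dimension. The purpose of this paper is to give a much simpler proof of their results.

A \textbf{graph with boundary} is a finite simple graph $H$ whose vertex set $V$ is divided into a non-empty \textbf{boundary} $\partial V$ and an \textbf{interior} $V_\circ$. We say that $H$ is \textbf{present} at a tuple $(T_v)_{v\in\partial V}$ of distinct trees if the tuple extends to $(T_v)_{v\in V}$ so that $T_u$ and $T_v$ are adjacent or equal whenever $u\sim v$. It is \textbf{faithfully present} if the trees of the extension can all be taken distinct. It is \textbf{(faithfully) ubiquitous} if it is (faithfully) present at every tuple of distinct trees. The main theorem of \cite{HP} is as follows.

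\begin{thm}[{\cite[Theorem 1.1]{HP}}]\label{thm:simple}
For $i=1,2$, let $\F_i$ be the USF of a $d_i$-dimensional transitive graph and let $r_i\geq1$.
\begin{enumerate}
\item If $d_1\geq d_2\geq9$, then a.s.\ every graph with boundary that is ubiquitous in $\cC_{r_1}(\F_1)$ is ubiquitous in $\cC_{r_2}(\F_2)$.
\item If $d_1>d_2\geq9$, then some graph with boundary is a.s.\ ubiquitous in $\cC_{r_2}(\F_2)$ and a.s.\ not ubiquitous in $\cC_{r_1}(\F_1)$.
\end{enumerate}
Both statements also hold for faithful ubiquity.
\end{thm}

The graph in (2) can be taken to be a tree, and for trees there is an explicit test.

\begin{thm}[{\cite[Theorem 1.2]{HP}}]\label{thm:tree}
Let $\F$ be the USF of a $d$-dimensional transitive graph with $d>8$, let $r\geq1$, and let $T$ be a tree with boundary. If $(d-8)|E(T')|\leq(d-4)|V_\circ(T')|$ for every subgraph $T'$ of $T$, then $T$ is a.s.\ faithfully ubiquitous in $\cC_r(\F)$. Otherwise $T$ is a.s.\ not ubiquitous in $\cC_r(\F)$.
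\end{thm}

\subsection{Ubiquity of hypergraphs}

Both theorems come from a classification of ubiquitous hypergraphs, which also separates the dimensions $5,6,7$, and $8$ \cite[Theorem 1.3]{HP}. A \textbf{hypergraph with boundary} $H=(\partial V,V_\circ,E)$ has a finite vertex set $V=\partial V\sqcup V_\circ$ with $\partial V\neq\emptyset$, and a finite family $E$ of non-empty subsets of $V$, with repetitions allowed. A \textbf{subhypergraph} is obtained by deleting edges and vertices; the surviving edges lose the deleted vertices. A \textbf{coarsening} is obtained by partitioning $E$ and replacing each block by the union of its edges. A \textbf{quotient} is obtained by identifying vertices, never two boundary vertices, a class being in the boundary if one of its members is.

The edges of the \textbf{component hypergraph} $\cC^{hyp}_r(\F)$ are the finite sets of trees that all meet a common set of diameter at most $r$. Presence and ubiquity are defined as before, now requiring $\{T_v:v\in e\}$ to be an edge for each $e\in E$. Let $R(M)$ be the least diameter of a set that meets $M$ distinct trees with positive probability, and let $R(H)=\max_{e\in E}R(|e|)$. The \textbf{apparent weight} of $H$ is
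\[
\eta_d(H)=(d-4)\sum_{e\in E}|e|-d|E|-(d-4)|V_\circ|,
\]
and $H$ is \textbf{$d$-buoyant} if $\eta_d(H)\leq0$. We call $H$ \textbf{$d$-admissible} if it has a coarsening whose subhypergraphs are all $d$-buoyant.

\begin{thm}[{\cite[Theorem 1.5]{HP}}]\label{thm:hyper}
Let $\F$ be the USF of a $d$-dimensional transitive graph with $d>4$, and let $H$ be a hypergraph with boundary.
\begin{enumerate}
\item If $H$ is $d$-admissible, then a.s.\ it is faithfully ubiquitous in $\cC^{hyp}_r(\F)$ for every $r\geq R(H)$.
\item If $H$ is not $d$-admissible, then a.s.\ it is faithfully ubiquitous in $\cC^{hyp}_r(\F)$ for no $r\geq1$.
\item Let $r\geq1$. If some quotient of $H$ is a.s.\ faithfully ubiquitous in $\cC^{hyp}_r(\F)$, then $H$ is a.s.\ ubiquitous in $\cC^{hyp}_r(\F)$. Otherwise $H$ is a.s.\ not ubiquitous there.
\end{enumerate}
\end{thm}

Like the proof in \cite{HP}, ours applies the first and second moment methods to the number of places at which $H$ is realized. The simplifications are the following.
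\begin{itemize}
\item Non-ubiquity follows from one inequality that holds at each scale separately. This replaces an optimization over ultrametrics, two single-scale estimates, and two inductions over scales.
\item The first moment lower bound follows from a change of measure and a union bound. In \cite{HP} it requires the elliptic Harnack inequality, the stability of heat kernel bounds under rough isometries, and a diagrammatic estimate of unwanted intersections.
\item This lower bound survives conditioning on finitely many branches of the forest, and so gives probability one directly. The proof in \cite{HP} relies for this on the indistinguishability theorem of Hutchcroft \cite{Hut}.
\item One second moment estimate covers every $d>4$, whereas $d=5,6,8$ are treated separately in \cite{HP}.
\end{itemize}

Several ideas are borrowed. From \cite{HP} we keep the use of optimal coarsenings and of a minimal non-buoyant subhypergraph, the local configurations that realize all refinements of an edge at once, the splitting along subhypergraphs of weight zero, and the averaging over scales. Such splittings are also standard for random graphs \cite{Spencer}. The connectivity estimate in Section~\ref{sec:spread} and its proof are from \cite{BKPS}. Sorting configurations by their nested clusters is the classical method of power counting for Feynman integrals \cite{Hepp,Weinberg}. Lemma~\ref{lem:hit} is a standard estimate based on cut times, an idea going back to Lawler \cite{Lawler}; see \cite{BK,Mark} for related results. The passage to probability one is akin to the local Borel--Cantelli lemma discussed in \cite{BV}.

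\subsection{Organisation}
Section~\ref{sec:background} collects preliminaries, and Section~\ref{sec:sketch} outlines the argument. The estimates are proved in Section~\ref{sec:moments} and the theorems are deduced in Section~\ref{sec:main}. Section~\ref{sec:closing} contains two remarks.

\section{Background, definitions, and preliminaries}\label{sec:background}

\subsection{Basic notation}
From now on $\bbG$ is a $d$-dimensional transitive graph with $d>4$, vertex set $\bbV$, and a fixed vertex $o$. We put
\[
a=d-4,\qquad \la xy\ra=1+\dist(x,y),
\]
and write $B(x,n)$ for the ball of radius $n$ about $x$. The symbols $\preceq,\succeq,\asymp$ denote relations that hold up to positive constants independent of the points and scales involved.

Let $p_n$ be the transition kernel of simple random walk and let $g=\sum_{n \geq 0}p_n$ be its Green function, which is symmetric. The Gaussian estimates of Hebisch and Saloff-Coste \cite{HSC} (see \cite[Section 14]{Woess} for transitive graphs) give, for some $c>0$ and all $n\geq1$,
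\begin{equation}\label{eq:heat}
p_n(x,y)\preceq n^{-d/2}e^{-c\dist(x,y)^2/n}\qquad\text{and}\qquad g(x,y)\asymp\la xy\ra^{2-d}.
\end{equation}
We write $g_x=g(x,\cdot)$, $g(x,D)=\sum_{z\in D}g(x,z)$, and $(\cdot,\cdot)$ for the inner product of $\ell^2(\bbV)$. Summing over dyadic shells gives
\begin{equation}\label{eq:conv}
(g_x,g_y)\preceq\la xy\ra^{-a}.
\end{equation}
The left side is the expected number of pairs of times at which independent walks from $x$ and $y$ meet.

\subsection{Wilson's algorithm}
Enumerate $\bbV$. From each vertex in turn, run an independent random walk until it hits the paths constructed so far, or forever if it never does, and add its chronological loop-erasure, oriented in the direction of the walk. The result is the USF, and its law as an oriented forest does not depend on the enumeration \cite{Wilson}, \cite[Section 5]{BLPS}. We write $\LE(X)$ for the loop-erasure of $X$.

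The \textbf{future} of a vertex is the infinite oriented path starting from it. Two vertices are in the same tree exactly when their futures meet. We call an event \textbf{finitary} if it is determined by the futures of some fixed finite set of vertices. The finitary events form an algebra that generates the $\sigma$-algebra of $\F$.

\subsection{The connectivity estimate}\label{sec:spread}
The \textbf{spread} of a list $K=(z_1,\dots,z_m)$ of vertices is
\[
\la K\ra=\prod_{i=2}^m\min_{l<i}\la z_lz_i\ra .
\]
For $j\geq1$, join two indices $i,l$ if $\la z_iz_l\ra<2^j$. The connected components are the \textbf{$j$-clusters}, and they form a partition $\pi_j$ that becomes coarser as $j$ grows. An index $i\geq2$ is the first element of its $j$-cluster precisely for $1\leq j\leq s_i$, for some $s_i\geq0$. By the triangle inequality,
\begin{equation}\label{eq:clusters}
2^{s_i}\leq\min_{l<i}\la z_lz_i\ra\leq m2^{s_i+1},\qquad\text{and hence}\qquad \la K\ra\asymp\prod_{j\geq1}2^{|\pi_j|-1}.
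\end{equation}
In particular, reordering a list changes its spread by a bounded factor.

The next estimate is essentially \cite[Theorem 4.3]{BKPS}. That theorem is stated for $\Z^d$, so we include the proof.

\begin{prop}\label{prop:spread}
Let $K_1,\dots,K_n$ be lists of vertices and let $\rho\geq0$. The probability that there are distinct trees $T_1,\dots,T_n$ with $T_i$ within distance $\rho$ of every point of $K_i$ is $\preceq\prod_i\la K_i\ra^{-a}$. The constant depends only on $\bbG$, $\rho$, and the lengths of the lists.
\end{prop}

\begin{proof}
Moving each point by at most $\rho$ changes the spreads by bounded factors, so by a union bound we may take $\rho=0$. Start Wilson's algorithm with $K_1$, then $K_2$, and so on. On the event in question no walk from one list is stopped by a path from another, so the walks from each $K_i$ would have connected $K_i$ on their own. These $n$ events are independent, so we may take $n=1$.

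We induct on the length of $K=K_1$. Length one is trivial and length two follows from \eqref{eq:conv}. Suppose that a longer list lies in one tree. Among the vertices at which the futures of two entries first meet, choose one, $z$, that is not in the future of any other. Let $x,y$ be the two entries and $K'$ the rest of the list. If we start Wilson's algorithm with $K',z,x,y$, then the walks from $x$ and $y$ must both stop at $z$. By induction, the probability that $K$ lies in one tree is therefore
\[
\preceq\sum_{x,y}\la K'\ra^{-a}\sum_{w\in K'}\sum_{z\in\bbV}\la wz\ra^{-a}g(x,z)g(y,z).
\]
Say $s=\la wx\ra\leq\la wy\ra$. By \eqref{eq:conv}, the vertices $z$ with $\la wz\ra\geq s/2$ contribute $\preceq s^{-a}\la xy\ra^{-a}$ to the innermost sum. The others contribute $\preceq s^4s^{2-d}\la wy\ra^{2-d}\leq s^{-a}\la wy\ra^{-a}\preceq s^{-a}\la xy\ra^{-a}$. Since $\la K'\ra\,s\,\la xy\ra\succeq\la K\ra$, this completes the induction.
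\end{proof}

In particular, distant points are likely to be in distinct trees, and $R(M)$ is finite for every $M$.

\subsection{Witnesses}
Fix $H$ and points $x=(x_v)_{v\in\partial V}$. For $\xi\in\bbV^E$, let $\sW_\rho(\xi)$ be the event that there are distinct trees $(T_v)_{v\in V}$ such that $x_v\in T_v$ for $v\in\partial V$, and $T_v$ meets $B(\xi_e,\rho)$ whenever $v\in e$. On this event we call $\xi$ a \textbf{witness}. If the $x_v$ lie in distinct trees at which $H$ is faithfully present in $\cC^{hyp}_r(\F)$, then $\sW_r(\xi)$ occurs for some $\xi$.

\subsection{Optimal coarsenings}
For $A\subseteq E$, let $V(A)$ be the union of the edges in $A$, and let $V_\circ(A)=V(A)\cap V_\circ$. The subhypergraph $H[A]=(\partial V,V_\circ(A),A)$ has apparent weight
\[
f(A)=\sum_{e\in A}(a|e|-d)-a|V_\circ(A)|.
\]
For $U\subseteq V_\circ$, put $m_e(U)=|e\cap(\partial V\cup U)|$. Then
\begin{equation}\label{eq:sub}
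\sum_{e\in A}\bigl(a\,m_e(U)-d\bigr)-a|U|\leq f(A),
\end{equation}
because the left side does not decrease when we add to $U$ a vertex of $V_\circ(A)$, or remove from $U$ a vertex outside $V_\circ(A)$. Deleting boundary vertices cannot raise the apparent weight either. Thus all subhypergraphs of $H$ are $d$-buoyant if and only if $f(A)\leq0$ for all $A\subseteq E$.

The least apparent weight of a coarsening of $H[A]$ is
\[
\hat f(A)=\min_\pi\sum_{P\in\pi}\bigl(a|V(P)|-d\bigr)-a|V_\circ(A)|,
\]
where $\pi$ ranges over the partitions of $A$. In particular $\hat f(\emptyset)=0$.

\begin{lem}\label{lem:coarse}
If $H$ is not $d$-admissible, then $\hat f(A)>0$ for some $A\subseteq E$.
\end{lem}

\begin{proof}
Suppose that $\hat f\leq0$, and let $\pi$ attain the minimum for $E$. Every subfamily of $\pi$ attains the minimum for its union, since otherwise $\pi$ could be improved. So, for the coarsening given by $\pi$, every value of $f$ is a value of the original $\hat f$ and is at most zero.
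\end{proof}

\section{Sketch of the proof}\label{sec:sketch}

This section is only a guide, and nothing later depends on it. Joining one more point to a tree at distance $L$ has probability of order $L^{-a}$, and each $\xi_e$ has order $L^d$ possible positions at scale $L$. So we expect about $L^{-\eta_d(H)}$ witnesses whose points are at mutual distances of order $L$. Placing several of the $\xi_e$ close together corresponds to coarsening $H$.

\subsection{Non-ubiquity in high dimensions}
Both the number of configurations with a given sequence of cluster partitions and the probability that one of them is a witness are bounded by products over the dyadic scales. For a minimal hypergraph with $\hat f>0$, all but boundedly many of the scales below the diameter of the configuration contribute a factor of at most $1/2$. Distant boundary points therefore have few witnesses in expectation.

\subsection{Ubiquity in low dimensions}
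To build a witness we first sample one infinite branch of each tree. We then start a walk near $\xi_e$ for each $v\in e$, and condition it to hit the branch of $T_v$. The conditioned walks have Green functions bounded by a multiple of the usual one, up to a small error in $\ell^2$. They are thus unlikely to collide, provided that the walks near each $\xi_e$ start well apart from each other, and a fixed local configuration lets us arrange this. Finitely many further branches of the forest do not affect the argument at large scales. Hence the normalized number of witnesses, averaged over scales, has first moment bounded below on finitary events. It is also bounded in $L^2$, and these two facts prevent it from vanishing on any event of positive probability.

\section{Moment estimates}\label{sec:moments}

\subsection{Non-ubiquity in high dimensions}

\begin{prop}\label{prop:non}
Suppose that $\hat f(A)>0$ for some $A\subseteq E$, and let $r\geq1$. Place the points $(x_v)_{v\in\partial V}$ along a geodesic, with consecutive points at distance $2^n$. Then the probability that $\sW_r(\xi)$ occurs for some $\xi\in\bbV^E$ tends to zero as $n\to\infty$.
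\end{prop}

\begin{proof}
A witness for $H$ restricts to a witness for $H[A]$. Replacing $H$ by $H[A]$ for a minimal $A$, we may assume that $V_\circ=V_\circ(E)$, that $\hat f(E)\geq1$, and that $\hat f(A)\leq0$ for every $A\subsetneq E$.

List the points $x_v$ followed by the points $\xi_e$, using the index set $J=\partial V\sqcup E$, and let $(\pi_j)_{j\geq1}$ be the cluster partitions of this list. For $P\subseteq J$ put $V(P)=(P\cap\partial V)\cup V(P\cap E)$. For a partition $\pi$ of $J$, let $b(\pi)$ be the number of blocks disjoint from $\partial V$, and put
\[
\chi(\pi)=a\Bigl(\sum_{P\in\pi}|V(P)|-|V|\Bigr)-d\,b(\pi).
\]
This vanishes for the trivial partition $\{J\}$.

Fix the sequence $(\pi_j)$. By \eqref{eq:clusters}, there are $\preceq2^{ds_e}$ choices for $\xi_e$ given the earlier points, and $\sum_es_e=\sum_jb(\pi_j)$. Next, let $K_v$ be the sublist consisting of the $\xi_e$ with $v\in e$, together with $x_v$ if $v\in\partial V$. It meets a block $P$ exactly when $v\in V(P)$, and its number of $j$-clusters is at least the number of blocks of $\pi_j$ that it meets. Proposition~\ref{prop:spread} and \eqref{eq:clusters}, applied to the lists $K_v$, now give
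\begin{equation}\label{eq:product}
\sum_{\xi\text{ with partitions }(\pi_j)}\P(\sW_r(\xi))\preceq\prod_{j\geq1}2^{-\chi(\pi_j)}.
\end{equation}

We claim that $\chi(\pi)\geq1$ in each of the following cases.

\emph{No block contains two boundary vertices.} Share the term $-a|\partial V|$ of $\chi(\pi)$ among the blocks that meet $\partial V$. Such a block $P$ then contributes $a|V(P)|-a$. This is zero if $P\cap E=\emptyset$, and is at least $a|V(P\cap E)|-d$ otherwise. Considering the partition that $\pi$ induces on $E$, we get $\chi(\pi)\geq\hat f(E)\geq1$.

\emph{Some block $P_0\neq J$ contains $\partial V$.} Put $A=P_0\cap E\subsetneq E$. The other blocks, together with an optimal partition of $A$, form a partition of $E$. Hence
\[
\chi(\pi)=\sum_{P\neq P_0}\bigl(a|V(P)|-d\bigr)+a|V_\circ(A)|-a|V_\circ|\geq\hat f(E)-\hat f(A)\geq1.
\]

Clusters in $\pi_j$ have diameter less than $|J|2^j$, so the first case applies when $j\leq n-C$, for a constant $C$. In particular, the last index $k$ with $\pi_k$ non-trivial satisfies $k\geq n-C$. The second case applies when $n<j\leq k$. As $\chi$ is bounded, the product in \eqref{eq:product} is $\preceq2^{-k}$. The sequence $(\pi_j)$ changes fewer than $|J|$ times, so there are $\preceq k^{|J|}$ sequences with a given $k$. The expected number of witnesses is therefore $\preceq\sum_{k\geq n-C}k^{|J|}2^{-k}$, which tends to zero.
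\end{proof}

\subsection{Ubiquity in low dimensions}\label{sec:low}

Call a finite set of trees a \textbf{junction} if, for each non-empty subset $S$ of it, some set of diameter at most $R(|S|)$ meets every tree in $S$. Let $\cC^*(\F)$ be the hypergraph on the trees whose edges are the junctions.

\begin{prop}\label{prop:ubiq}
If $f(A)\leq0$ for every $A\subseteq E$, then $H$ is a.s.\ faithfully ubiquitous in $\cC^*(\F)$.
\end{prop}

We begin with two reductions. Call $A\subseteq E$ \textbf{tight} if $f(A)=0$. If $A$ is tight and $\emptyset\neq A\neq E$, consider
\[
H[A]\qquad\text{and}\qquad H'=\bigl(\partial V\cup V_\circ(A),\,V_\circ\setminus V_\circ(A),\,E\setminus A\bigr).
\]
The function $f$ of $H'$ is $A'\mapsto f(A\cup A')-f(A)\leq0$, so both hypergraphs satisfy the hypothesis. Both have fewer edges than $H$, and if both are faithfully ubiquitous then so is $H$. By induction we may therefore assume that no set other than $\emptyset$ and $E$ is tight.

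Next, add a new edge $e_v=\{v\}$ for each $v\in V_\circ$; it suffices to treat the enlarged hypergraph. Adding $e_v$ to a set of edges lowers $f$ by $4$ or by $d$, so no new tight sets appear. Thus we assume from now on that
\begin{equation}\label{eq:reduced}
f\leq0,\qquad\text{at most two sets are tight},\qquad E=E_0\sqcup\{e_v:v\in V_\circ\}.
\end{equation}
Let $I=\{(e,v):v\in e\in E_0\}$ and $\ell=|I|=\sum_{e\in E}|e|-|V_\circ|$.

Fix $(x_v)_{v\in\partial V}$, and let $\sD$ be the finitary event that these points are in distinct trees. For an integer $L$, let $\Omega(L)$ be the set of $\xi\in B(o,L)^E$ such that the points $o$ and $(\xi_e)_{e\in E}$ are at pairwise distances at least $\kappa L$. Here $\kappa\in(0,1)$ is fixed, and small enough that $|\Omega(L)|\asymp L^{d|E|}$ for large $L$. Let $\sW^*_\rho(\xi)$ be the event that $\sW_\rho(\xi)$ occurs with trees for which every set $\{T_v:v\in e\}$ is a junction, and put
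\[
Z_\rho(L)=\frac{L^{a\ell}}{|\Omega(L)|}\sum_{\xi\in\Omega(L)}\one\bigl(\sW^*_\rho(\xi)\bigr).
\]

\begin{lem}[First moment]\label{lem:first}
For every $\delta>0$ there are $c>0$ and $\rho\geq0$ with the following property. For every finitary event $\sA\subseteq\sD$, all sufficiently large $L$ (depending on $\sA$), and all $\xi\in\Omega(L)$,
\[
\P\bigl(\sA\cap\sW^*_\rho(\xi)\bigr)\geq c\,\bigl(\P(\sA)-\delta\bigr)L^{-a\ell}.
\]
\end{lem}

We prove this in Section~\ref{sec:technical}. The essential point is that $c$ and $\rho$ do not depend on $\sA$.

\begin{lem}[Second moment]\label{lem:second}
Fix $\rho$. For large $L$ we have $\E[Z_\rho(L)^2]\preceq\log L$, and $\E[Z_\rho(L)Z_\rho(L')]\preceq1$ whenever $L'\geq2L/\kappa$.
\end{lem}

\begin{proof}
Let $L'\geq L$, $\xi\in\Omega(L)$, and $\zeta\in\Omega(L')$, and put $t_e=\min\{L',\min_{e'}\la\zeta_e\xi_{e'}\ra\}$. Suppose that $\xi$ and $\zeta$ are witnesses, with trees $(T_v)$ and $(T'_v)$. Let $U$ be the set of $v\in V_\circ$ for which $T'_v$ is one of the trees $T_u$. For each tree involved, list its boundary point if it has one, then its $\xi$-points, and then its $\zeta$-points.

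In the product of the spreads of these lists, the $\xi$-points contribute $\ell$ factors, each $\succeq L$. The $\zeta$-points contribute $\ell+|U|$ factors. For each $e$, the $m_e(U)$ factors coming from $\zeta_e$ in a shared tree are $\succeq t_e$, and all remaining factors are $\succeq L'$. Summing Proposition~\ref{prop:spread} over the boundedly many ways in which the trees can coincide gives
\[
(LL')^{a\ell}\,\P\bigl(\sW_\rho(\xi)\cap\sW_\rho(\zeta)\bigr)\preceq\sum_{U\subseteq V_\circ}(L')^{-a|U|}\prod_{e\in E}(L'/t_e)^{a\,m_e(U)}.
\]
If $L'\geq2L/\kappa$, then every $t_e\succeq L'$ and the right side is bounded.

Now let $L'=L$. Fix $\xi$ and $U$, and put $\alpha_e=a\,m_e(U)-d$. The proportion of $\zeta_e\in B(o,L)$ with $t_e\leq2^{-j}L$ is $\preceq2^{-dj}$. So the average of $(L/t_e)^{a\,m_e(U)}$ over this ball is $\preceq\sum_{0\leq j\leq\log_2L}2^{j\alpha_e}$. Let $A_+=\{e:\alpha_e>0\}$ and $A_0=\{e:\alpha_e=0\}$. The term indexed by $U$, averaged over $\zeta\in\Omega(L)$, is then
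\[
\preceq L^\theta(\log L)^{|A_0|},\qquad\text{where }\theta=\sum_{e\in A_+}\alpha_e-a|U|.
\]
By \eqref{eq:sub}, $\theta\leq f(A)\leq0$ whenever $A_+\subseteq A\subseteq A_+\cup A_0$. If $\theta<0$, the term is bounded. If $\theta=0$, all $2^{|A_0|}$ of these sets $A$ are tight, so $|A_0|\leq1$ by \eqref{eq:reduced}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ubiq} given Lemma~\ref{lem:first}]
Let $\sB\subseteq\sD$ be the event that the points $x_v$ lie in distinct trees at which $H$ is not faithfully present in $\cC^*(\F)$. There are countably many choices of $x$, so it suffices to show that $\P(\sB)=0$. Suppose instead that $\P(\sB)=3\delta>0$, and take $c$ and $\rho$ from Lemma~\ref{lem:first}. Fix an integer $\lambda\geq2/\kappa$ and put
\[
\bar Z_N=\frac1N\sum_{n=N+1}^{2N}Z_\rho(\lambda^n).
\]
This variable vanishes on $\sB$, and Lemma~\ref{lem:second} gives a constant $C$ such that $\E[\bar Z_N^2]\leq C$ for large $N$. Given $0<\eps<\delta$, choose a finitary event $\sA\subseteq\sD$ with $\P(\sA\triangle\sB)\leq\eps$. For large $N$, Lemma~\ref{lem:first} and the Cauchy--Schwarz inequality give
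\[
c\delta\leq\E[\bar Z_N\one_{\sA}]=\E[\bar Z_N\one_{\sA\setminus\sB}]\leq\sqrt{C\eps}.
\]
Since $c$, $C$, and $\delta$ do not depend on $\eps$, this is a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:first}}\label{sec:technical}

We need two facts about random walks. The first says that a loop-erased walk is typically as easy to hit as the walk itself.

\begin{lem}\label{lem:hit}
Let $X$ be a random walk from $x$, and let $h(y)$ be the conditional probability, given $X$, that an independent walk from $y$ hits $\LE(X)$. Then $\E h(y)\preceq\la xy\ra^{-a}$. Moreover, for every $\delta>0$ there is $c_1>0$ such that $\P(h(y)\geq c_1L^{-a})\geq1-\delta$ for all integers $L\geq1$ and all $x,y$ with $\dist(x,y)\leq3L$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{eq:conv}. For the second, let $n=L^2$ and let $M$ be a large integer. Call a time $t<n$ \emph{good} if $\dist(x,X_t)\leq ML$ and the sets $\{X_s:s\leq t\}$ and $\{X_s:s\geq t+M\}$ are disjoint. By \eqref{eq:heat}, the probability that $t$ is not good is $\preceq M^{-1}+\sum_{k\geq M}k^{1-d/2}\preceq M^{-1/2}$. Also, $\E\sum_{s,t<n}g(X_s,X_t)\leq2n(g_o,g_o)$. By Markov's inequality we can choose $M=M(\delta)$ so that, with probability at least $1-\delta$, there are at least $n/2$ good times and $\sum_{s,t<n}g(X_s,X_t)\leq Mn$. Condition on such a walk $X$.

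For each good $t$, take the first vertex of $\LE(X)$ whose last visit by $X$ is at a time $\sigma\geq t$. This vertex is also visited by time $t$: either at time $0$, or just after the last visit to the preceding vertex of $\LE(X)$. Hence $t\leq\sigma<t+M$. The vertices obtained in this way form a set
\[
\Gamma\subseteq\LE(X)\cap\{X_s:s<n\}\cap B(x,2ML)\qquad\text{with }|\Gamma|\geq n/(2M).
\]
Let $Y$ be a walk from $y$, and let $N=\sum_{t\geq0}\one(Y_t\in\Gamma)/g(y,Y_t)$. Then $\E N=|\Gamma|$ and
\[
\E N^2\leq2\sum_{z,z'\in\Gamma}\frac{g(z,z')}{g(y,z')}\preceq(ML)^{d-2}Mn.
\]
Thus $h(y)\geq(\E N)^2/\E N^2\succeq M^{-d-1}L^{-a}$.
\end{proof}

The second fact supplies a local pattern that forces a junction and whose pieces have well separated exits.

\begin{lem}\label{lem:local}
For every $\eps>0$ there are disjoint finite connected sets $D_v\subset\bbV$ and points $y_v\in D_v$, indexed by $v\in V$, such that:
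\begin{enumerate}
\item for each non-empty $S\subseteq V$, some set of diameter at most $R(|S|)$ meets $D_v$ for all $v\in S$;
\item the functions $\phi_v=\one_{D_v}+g_{y_v}$ satisfy $(\phi_u,\phi_v)\leq\eps$ whenever $u\neq v$.
\end{enumerate}
\end{lem}

\begin{proof}
For each non-empty $S\subseteq V$, choose points $w_{(S,v)}$, $v\in S$, that form a set of diameter at most $R(|S|)$ and lie in distinct trees with positive probability. Start an independent walk $X^p$ at $w_p$ for each pair $p=(S,v)$. By Wilson's algorithm, the loop-erasures belonging to any one $S$ are disjoint with positive probability. These events are independent, and their probabilities are unchanged if we use automorphisms to move the sets of points far from each other. Once we have done so, \eqref{eq:conv} shows that all the loop-erasures are disjoint with positive probability.

For $p\neq q$, the quantity $\E\,g(X^p_t,\operatorname{range}X^q)$ is the expected number of visits of $X^p$ to the range of $X^q$ from time $t$ on. It tends to zero by \eqref{eq:conv}. So a.s.\ the walks are transient, they meet finitely often, and $g(X^p_t,\operatorname{range}X^q)\to0$ for all $p\neq q$ along a fixed subsequence of times. Fix an outcome with these properties and with disjoint loop-erasures. For large $t_0$, the sets $D_p=\LE(X^p)\cup\{X^p_t:t\geq t_0\}$ are disjoint and connected, and $w_p\in D_p$. Each contains a sequence of points $y_p(t)$ tending to infinity such that
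\begin{equation}\label{eq:exits}
g(y_p(t),D_q)\to0\qquad\text{for all }q\neq p.
\end{equation}

Any two sets $D_p,D_q$ in such a family are joined by a finite path avoiding the union $O$ of the others. Indeed, if $O$ separated $y=y_p(t)$ from $y'=y_q(t)$, then
\[
g(y,y')\leq\sum_{z\in O}g(y,z)g(z,y')\preceq g(y,y')\bigl(g(y,O)+g(y',O)\bigr),
\]
because one of $\la yz\ra$ and $\la zy'\ra$ is at least $\la yy'\ra/2$. For large $t$ this contradicts \eqref{eq:exits}. Replace $D_p$ and $D_q$ by their union with the path, and keep the sequence $y_p(t)$. The new family is again disjoint and connected, and \eqref{eq:exits} persists because only finitely many vertices were added.

By repeating this, we merge the sets $D_{(S,v)}$ into a single set $D_v$ for each $v$. It follows from \eqref{eq:exits} that $\la y_u(t)y_v(t)\ra\to\infty$ for $u\neq v$. Hence (2) holds with $y_v=y_v(t)$ for large $t$, by \eqref{eq:exits} and \eqref{eq:conv}. Finally, shrink $D_v$ to a finite connected set containing $y_v$ and the points $w_{(S,v)}$.
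\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:first}]
Take $c_1$ from Lemma~\ref{lem:hit} with $\delta/(3\ell+3)$ in place of $\delta$. Take the sets of Lemma~\ref{lem:local} for an $\eps$ to be chosen below, depending only on $\bbG$, $H$, and $\delta$, and let $\rho$ be the diameter of their union. For each $e\in E_0$, move this union into $B(\xi_e,\rho)$ by an automorphism. For $i=(e,v)\in I$, write $D_i,y_i,\phi_i$ for the images of $D_v,y_v,\phi_v$. Put $x_v=\xi_{e_v}$ for $v\in V_\circ$. Then $\sW^*_\rho(\xi)$ occurs if the points $(x_v)_{v\in V}$ are in distinct trees and each $D_{(e,v)}$ lies in the tree of $x_v$.

\medskip
\emph{Step 1: Building the witness.}
Let $\sA$ be determined by the futures of $(x_v)_{v\in\partial V}$ and of further vertices $x_1,\dots,x_k$. Take independent walks $X^w$ from $x_w$, for $w\in V\sqcup\{1,\dots,k\}$, and $Y^i$ from $y_i$, for $i\in I$. Use them in Wilson's algorithm in the following order: $(X^v)_{v\in\partial V}$, then $X^1,\dots,X^k$, then $(X^v)_{v\in V_\circ}$, and then $(Y^i)_{i\in I}$. In this way $\sA$ is determined by the walks $X^w$.

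For $v\in V$ put $\gamma_v=\LE(X^v)$. Let $\Lambda_v$ be the union, over $i=(e,v)\in I$, of $D_i$ and the path of $Y^i$ up to and including its first visit to $\gamma_v$. Let $\sN$ be the event that every $Y^{(e,v)}$ hits $\gamma_v$ and that
\begin{enumerate}
\item[(a)] no $X^v$ with $v\in V_\circ$ meets an $X^w$ with $w\neq v$;
\item[(b)] no $\Lambda_v$ meets an $X^w$ with $w\neq v$;
\item[(c)] the sets $\Lambda_v$ are pairwise disjoint.
\end{enumerate}
Suppose that $\sA\cap\sN$ occurs. By (a) and the inclusion $\sA\subseteq\sD$, the paths $\gamma_v$ are disjoint and are the futures of the $x_v$. By (b) and (c), each $y_{(e,v)}$ joins the tree of $x_v$, and every vertex of $D_{(e,v)}$ included so far belongs to that tree. Continue the algorithm with the vertices of each $D_i$, ordered starting from $y_i$ so that each is adjacent to an earlier one. With conditional probability at least $c_2=\deg(o)^{-\sum_i|D_i|}$, every new walk steps directly to an earlier vertex of its set. Hence
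\begin{equation}\label{eq:build}
\P\bigl(\sA\cap\sW^*_\rho(\xi)\bigr)\geq c_2\,\P(\sA\cap\sN).
\end{equation}

\emph{Step 2: A change of measure.}
Let $h_v(z)$ be the probability, given $X^v$, that a walk from $z$ hits $\gamma_v$. Let $\Q$ be the law under which the $X^w$ are distributed as before and, given them, the $Y^{(e,v)}$ are independent walks conditioned to hit $\gamma_v$. Let $\sG_v$ be the event that $h_v(y_i)\geq c_1L^{-a}$ for all $i=(e,v)\in I$, and let $\sG=\bigcap_v\sG_v$. For large $L$ we have $\Q(\sG)\geq1-\delta/3$ by Lemma~\ref{lem:hit}, and so
\begin{equation}\label{eq:tilt}
\P(\sA\cap\sN)=\E_\Q\Bigl[\one_{\sA\cap\sN}\prod_{i=(e,v)}h_v(y_i)\Bigr]\geq(c_1L^{-a})^\ell\Bigl(\P(\sA)-\frac\delta3-\Q(\sG\setminus\sN)\Bigr).
\end{equation}
It remains to show that $\Q(\sG\setminus\sN)\leq2\delta/3$ for large $L$.

\medskip
\emph{Step 3: Collisions are unlikely.}
Put $q_v(z)=\Q(\sG_v\cap\{z\in\Lambda_v\})$. Under $\Q$, the pairs $(X^v,\Lambda_v)$ and the walks $X^1,\dots,X^k$ are independent. A union bound over the location of a collision therefore gives
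\begin{equation}\label{eq:collide}
\Q(\sG\setminus\sN)\leq\sum_{v\in V_\circ,\,w\neq v}(g_{x_v},g_{x_w})+\sum_{v\in V,\,w\neq v}(q_v,g_{x_w})+\sum_{u\neq v \in V}(q_u,q_v).
\end{equation}
Let $i=(e,v)$. By the strong Markov property, given $X^v$, the conditioned walk $Y^i$ visits $z$ no later than it hits $\gamma_v$ with probability at most $g(y_i,z)h_v(z)/h_v(y_i)$. Thus
\[
q_v(z)\leq\sum_{i=(e,v)}\Bigl[\one_{D_i}(z)+c_1^{-1}L^a\,g(y_i,z)\,\E h_v(z)\Bigr].
\]
Recall that $\E h_v(z)\preceq\la x_vz\ra^{-a}$, and note that $\dist(x_v,y_i)\geq\kappa L/2$ for large $L$. If $\dist(x_v,z)\geq\kappa L/4$, then $L^a\,\E h_v(z)\preceq1$. Otherwise $L^ag(y_i,z)\preceq L^{-2}$. It follows that
\[
q_v\leq C_1\Bigl(\psi_v+\sum_{i=(e,v)}\phi_i\Bigr),\qquad\text{where }\psi_v(z)=L^{-2}\la x_vz\ra^{-a}\,\one\bigl(z\in B(x_v,L)\bigr),
\]
with $C_1$ depending only on $\bbG$, $H$, and $\delta$. Since $d\geq5$,
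\[
(\psi_v,\psi_v)\preceq L^{-4}\sum_{1\leq2^j\leq2L}2^{(8-d)j}\preceq L^{-1}.
\]

Insert the bound on $q_v$ into \eqref{eq:collide}, expand, and let $L\to\infty$. The terms containing some $\psi_v$ tend to zero by the Cauchy--Schwarz inequality. The terms $(\phi_{(e,u)},\phi_{(e,v)})$ with $u\neq v$ are at most $\eps$ by Lemma~\ref{lem:local}. Finally, $\phi_{(e,v)}\leq2\sum_{z\in B(\xi_e,\rho)}g_z$, so each remaining term is at most a bounded sum of products $(g_z,g_{z'})$ with $\dist(z,z')\geq\kappa L/2$. These tend to zero by \eqref{eq:conv}. Hence
\[
\Q(\sG\setminus\sN)\leq C_1^2\ell^2\eps+o(1),
\]
uniformly in $\xi\in\Omega(L)$. Choose $\eps$ so that $C_1^2\ell^2\eps\leq\delta/3$. The lemma now follows from \eqref{eq:build} and \eqref{eq:tilt}, with $c=c_2c_1^\ell$. The event $\sA$ has affected only how large $L$ must be.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

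\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
(1) Let $H'$ be a coarsening of $H$ whose subhypergraphs are all $d$-buoyant. By Proposition~\ref{prop:ubiq}, $H'$ is a.s.\ faithfully ubiquitous in $\cC^*(\F)$. Each edge $e$ of $H$ is contained in an edge of $H'$. So, by the definition of a junction, the trees assigned to $e$ meet a common set of diameter at most $R(|e|)\leq R(H)$.

(2) Place $(x_v)_{v\in\partial V}$ as in Proposition~\ref{prop:non}. By Proposition~\ref{prop:spread}, these points lie in distinct trees with probability tending to one. By Lemma~\ref{lem:coarse} and Proposition~\ref{prop:non}, the probability that $H$ is faithfully present at those trees tends to zero. So, for each $r$, faithful ubiquity has probability zero.

(3) The hypergraph $H$ is present at a tuple of distinct trees if and only if one of its finitely many quotients is faithfully present there. This gives the first claim. Now suppose that no quotient is a.s.\ faithfully ubiquitous. By (1), each quotient $H'$ either is not $d$-admissible or has $R(H')>r$. In the latter case it is a.s.\ faithfully present nowhere. In the former case, the probability that it is faithfully present at the trees used in (2) tends to zero. A union bound over the quotients shows that $H$ is a.s.\ not ubiquitous.
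\end{proof}

Since $\bbG$ is connected and $\F$ is disconnected with positive probability, we have $R(2)=1$. So the condition $r\geq R(H)$ is automatic for graphs and their quotients, and we recover \cite[Theorem 1.4]{HP}: \emph{a graph with boundary is faithfully ubiquitous in $\cC_r(\F)$ with probability one if it is $d$-admissible, and is ubiquitous with probability one if it has a $d$-admissible quotient. Otherwise the respective probability is zero.}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
For a set $A$ of two-element edges, $f(A)=(d-8)|A|-(d-4)|V_\circ(A)|$. So if the stated inequalities hold, then $f\leq0$ and $T$ is $d$-admissible.

The inequalities are additive over components. Hence they fail if and only if some connected subgraph $T'$ violates them. If $T'$ has $b$ boundary and $i$ interior vertices, then it has $b+i-1$ edges, and the violation reads
\begin{equation}\label{eq:violate}
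(d-8)(b-1)>4i.
\end{equation}
In any quotient of $T$, the image of such a $T'$ is connected and has at least $b$ boundary vertices and at most $i$ interior vertices. A spanning tree of the image thus satisfies \eqref{eq:violate} too, and its edge set $A$ has $f(A)>0$. Every non-empty $P\subseteq A$ has $|V(P)|\geq|P|+1$, so that $a|V(P)|-d\geq a|P|-4\geq(d-8)|P|$. Therefore $\hat f(A)\geq f(A)>0$. By Proposition~\ref{prop:non} the quotient is a.s.\ not faithfully ubiquitous, and Theorem~\ref{thm:hyper}(3) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
For every hypergraph with boundary,
\[
\frac{\eta_d(H)}{d-4}=\sum_{e\in E}|e|-|V_\circ|-\frac d{d-4}|E|
\]
is non-decreasing in $d>4$. So $d_1$-admissibility implies $d_2$-admissibility when $d_1\geq d_2$. As there are only countably many graphs with boundary, (1) follows for both kinds of ubiquity.

For (2), put $m=d_2-8$. Let $T$ be a path of interior vertices $1,\dots,m$, with five boundary leaves attached at the vertices $k_j=\max\{1,\lceil jm/4\rceil\}$, for $0\leq j\leq4$. Consider a connected subgraph with $b\geq2$ boundary and $i$ interior vertices, and let $j<j'$ be the least and greatest indices of its boundary vertices. Then
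\[
4i\geq4(k_{j'}-k_j+1)\geq m(j'-j)\geq m(b-1).
\]
So no connected subgraph satisfies \eqref{eq:violate} when $d=d_2$. On the other hand, $T$ itself has $b=5$ and $i=m$, and satisfies \eqref{eq:violate} when $d=d_1>d_2$. By Theorem~\ref{thm:tree}, $T$ is a.s.\ faithfully ubiquitous in $\cC_{r_2}(\F_2)$ and a.s.\ not ubiquitous in $\cC_{r_1}(\F_1)$.
\end{proof}

\section{Closing remarks}\label{sec:closing}

\subsection{Infinitely many extensions}
Adding isolated boundary vertices to $H$ does not affect admissibility. Hence, in Theorem~\ref{thm:hyper}(1), the interior trees can be chosen to avoid any given finite set of trees. Every tuple of distinct trees therefore has infinitely many extensions with pairwise disjoint sets of interior trees, as is also observed in \cite[Section 6.1]{HP}.

\subsection{The separating trees}
Our trees in the proof of Theorem~\ref{thm:simple}(2) differ from those described in the corresponding proof in the arXiv version of \cite{HP}. There, five legs of nearly equal length and total length $d-4$ are attached to one vertex. That choice needs adjusting in some dimensions. For $d=10$ the legs have lengths $2,1,1,1,1$, and the four short legs form a subgraph satisfying \eqref{eq:violate}. The statement of the theorem is unaffected.

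\begin{thebibliography}{99}

\bibitem{BKPS} I.~Benjamini, H.~Kesten, Y.~Peres, and O.~Schramm. Geometry of the uniform spanning forest: transitions in dimensions $4,8,12,\ldots$. \emph{Ann. of Math.} 160 (2004), 465--491.

\bibitem{BK} I.~Benjamini and G.~Kozma. Loop-erased random walk on a torus in dimensions 4 and above. \emph{Comm. Math. Phys.} 259 (2005), 257--286.

\bibitem{BLPS} I.~Benjamini, R.~Lyons, Y.~Peres, and O.~Schramm. Uniform spanning forests. \emph{Ann. Probab.} 29 (2001), 1--65.

\bibitem{BV} V.~Beresnevich and S.~Velani. The divergence Borel--Cantelli lemma revisited. arXiv:2103.12200.

\bibitem{HSC} W.~Hebisch and L.~Saloff-Coste. Gaussian estimates for Markov chains and random walks on groups. \emph{Ann. Probab.} 21 (1993), 673--709.

\bibitem{Hepp} K.~Hepp. Proof of the Bogoliubov--Parasiuk theorem on renormalization. \emph{Comm. Math. Phys.} 2 (1966), 301--326.

\bibitem{Hut} T.~Hutchcroft. Indistinguishability of collections of trees in the uniform spanning forest. arXiv:1810.06382.

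\bibitem{HP} T.~Hutchcroft and Y.~Peres. The component graph of the uniform spanning forest: transitions in dimensions $9,10,11,\ldots$. \emph{Probab. Theory Related Fields} 175 (2019), 141--208. arXiv:1702.05780.

\bibitem{Lawler} G.~F. Lawler. A self-avoiding random walk. \emph{Duke Math. J.} 47 (1980), 655--693.

\bibitem{Mark} M.~Markering. Capacity of loop-erased random walk. arXiv:2411.13505.

\bibitem{Pem} R.~Pemantle. Choosing a spanning tree for the integer lattice uniformly. \emph{Ann. Probab.} 19 (1991), 1559--1574.

\bibitem{Spencer} J.~Spencer. \emph{The Strange Logic of Random Graphs}. Springer, 2001.

\bibitem{Trof} V.~I. Trofimov. Graphs with polynomial growth. \emph{Math. USSR-Sb.} 51 (1985), 405--417.

\bibitem{Weinberg} S.~Weinberg. High-energy behavior in quantum field theory. \emph{Phys. Rev.} 118 (1960), 838--849.

\bibitem{Wilson} D.~B. Wilson. Generating random spanning trees more quickly than the cover time. In \emph{Proceedings of the 28th ACM Symposium on the Theory of Computing} (1996), 296--303.

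\bibitem{Woess} W.~Woess. \emph{Random Walks on Infinite Graphs and Groups}. Cambridge University Press, 2000.

\end{thebibliography}

\end{document}
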